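# The exponent 1/ε² for Minimax Approval Voting: a faster scheme and a matching lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic $(1+\varepsilon)$-approximation algorithm for Minimax Approval Voting with $n$ voters and $m$ candidates that runs in time $n^{O(1/\varepsilon^2)}\mathrm{poly}(m)$. The best previous scheme was randomized and had exponent $O(\varepsilon^{-2}\log(1/\varepsilon))$. We also show that the new exponent is optimal up to a constant factor, unless $h$-Clique on $N$-vertex graphs can be solved in time $f(h)N^{o(h)}$. The lower bound holds even for binary Closest String. It closes the gap between the exponents $1/\varepsilon$ and $1/\varepsilon^2$ left open by Cygan, Lokshtanov, Pilipczuk, Pilipczuk and Saurabh.

## 1. Introduction

An instance of **Minimax Approval Voting** (MAV) consists of votes $S_1,\dots,S_n\subseteq[m]$, with $n\ge2$, and an integer $0\le k\le m$. A *committee* is a set $X\subseteq[m]$ of size $k$. Its cost is $\max_i|X\triangle S_i|$, and $\mathrm{OPT}$ denotes the minimum cost.

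Dropping the condition $|X|=k$ gives binary **Closest String**. By trying all $k$, any approximation algorithm for MAV gives one for binary Closest String with the same ratio. Lower bounds for Closest String therefore transfer to MAV.

### Previous results

Byrka and Sornat [5] gave the first polynomial-time approximation scheme for MAV, building on the scheme of Li, Ma and Wang [11] for Closest String. The fastest scheme we know of is due to Cygan, Kowalik, Socała and Sornat [7].

| Scheme for MAV | Time, up to a factor $\mathrm{poly}(n,m)$ | Type |
|---|---|---|
| Byrka and Sornat [5] | $n^{O(1/\varepsilon^3)}+n^{O(1/\varepsilon)}m^{O(1/\varepsilon^4)}$ | deterministic |
| Cygan et al. [7] | $n^{O(\log(1/\varepsilon)/\varepsilon^2)}$ | randomized |
| **Theorem 1** | $n^{O(1/\varepsilon^2)}$ | deterministic |

For binary Closest String, Ma and Sun [12] had already achieved the exponent $O(1/\varepsilon^2)$.

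The best previous lower bound on the exponent is due to Cygan, Lokshtanov, Pilipczuk, Pilipczuk and Saurabh [8]. They reduce $h$-Clique to binary Closest String with gap $1+\Omega(1/h)$. This excludes time $f(\varepsilon)(nm)^{o(1/\varepsilon)}$ under the following hypothesis.

> **Clique Hypothesis.** There is no computable $f$ such that $h$-Clique on $N$-vertex graphs can be solved in time $f(h)N^{o(h)}$.

They pose the gap between $1/\varepsilon$ and $1/\varepsilon^2$ as an open problem. For the more general Closest Substring problem, Andoni, Indyk and Pătraşcu [2] proved a conditional lower bound exponential in $1/\varepsilon^{2-\delta}$. A bound of that form does not constrain the exponent of $n$.

### New results

**Theorem 1.** A deterministic algorithm, given an MAV instance and $\varepsilon\in(0,1]$, finds a committee of cost at most $(1+\varepsilon)\mathrm{OPT}$ in time $n^{O(1/\varepsilon^2)}m^{O(1)}$. All implied constants are absolute.

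**Theorem 2.** There are a constant $c_0>0$, a computable function $F$, and a deterministic algorithm with the following property. Given a graph $H$ on $N\ge 2$ vertices and an integer $h\ge3$, it outputs in time $F(h)N^{O(1)}$ a binary Closest String instance and an integer $d$ such that:

- if $H$ has an $h$-clique, then $\mathrm{OPT}\le d$;
- otherwise, $\mathrm{OPT}>(1+c_0/\sqrt h)\,d$.

**Corollary 3.** Under the Clique Hypothesis, neither MAV nor binary Closest String has a $(1+\varepsilon)$-approximation scheme with running time $f(\varepsilon)(nm)^{o(1/\varepsilon^2)}$, for any computable $f$.

*Proof.* Run such a scheme on the instance of Theorem 2 with a rational $\varepsilon\in[c_0/(2\sqrt h),\,c_0/\sqrt h]$. The returned cost is at most $(1+\varepsilon)d$ exactly when $H$ has an $h$-clique. The total time is $f'(h)N^{o(h)}$ for a computable $f'$. ∎

The lower bound in [8] was stated under the Exponential Time Hypothesis (ETH), which implies the Clique Hypothesis. Refutations of ETH were announced in October 2026; see [13]. We use neither ETH nor its negation. To our knowledge, the Clique Hypothesis remains open.

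We also prove a nearly tight bound under the **Satisfiability Hypothesis** (SH) of Stearns and Hunt [16]. SH says that for no $\delta>0$ can 3-SAT with $s$ clauses be solved in time $2^{O(s^{1-\delta})}$. It is consistent with the announced algorithms and is equivalent to "Weak ETH" [13].

**Theorem 4.** Assume SH, and fix $A,\delta>0$. Neither MAV nor binary Closest String has a $(1+\varepsilon)$-approximation scheme with running time $2^{O(1/\varepsilon^{A})}(nm)^{O(1/\varepsilon^{2-\delta})}$.

Theorems 1 and 2 are unconditional and are proved from scratch. Theorem 4 additionally uses the quasilinear PCP theorem. Both lower bounds extend to randomized schemes under the randomized versions of the hypotheses.

## 2. The approximation scheme

Like [5, 11], we guess a few votes and solve a linear program on the remaining candidates. We use the guessed votes to make the residual covering demands small, which reduces the rounding error. We guess fewer votes as $\mathrm{OPT}$ grows. As a result, only $O(\varepsilon^{-2}\log n)$ candidates are ever subject to exhaustive search.

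### 2.1 Rounding

The next lemma is pipage rounding [1] with a concave pessimistic estimator, as in [10]. Write $z(D)=\sum_{j\in D}z_j$.

**Lemma 5.** Let $P$ be the disjoint union of $P_0$ and $P_1$. Let $z\in[0,1]^P$ be rational, with $z(P_0)$ and $z(P_1)$ integers. For $i\in[n]$, let $D_i\subseteq P$, and let $b_i$ be an integer with $0\le b_i\le B$ and $z(D_i)\ge b_i$. Given a rational $\alpha\in(0,1)$, one can find in deterministic polynomial time a set $Y\subseteq P$ with $|Y\cap P_a|=z(P_a)$ for $a=0,1$ and
$$|Y\cap D_i|\ \ge\ b_i-\frac{\ln n}{\alpha}-\alpha B\qquad\text{for all }i .$$

*Proof.* Put $\theta=-\ln(1-\alpha)$, so that $\alpha\le\theta\le\alpha/(1-\alpha)$. Define
$$\Phi(z)=\sum_{i=1}^n(1-\alpha)^{-b_i}\prod_{j\in D_i}(1-\alpha z_j).$$
Initially $\Phi(z)\le\sum_i e^{\theta b_i-\alpha z(D_i)}\le ne^{(\theta-\alpha)B}$.

If some $z_j$ is fractional, then its part contains another fractional coordinate $z_{j'}$. Consider replacing $(z_j,z_{j'})$ by $(z_j+s,z_{j'}-s)$, where $s$ ranges over the interval that keeps both in $[0,1]$. Each summand of $\Phi$ is either affine in $s$ or quadratic with negative leading coefficient. Thus $\Phi$ is concave in $s$, and moving to one of the two endpoints does not increase it.

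This move preserves the sums of both parts and makes another coordinate integral. It also preserves a common denominator of the coordinates, so all numbers have polynomial bit length.

After at most $|P|$ moves, $z$ is the indicator vector of a set $Y$. For each $i$ we then have $e^{\theta(b_i-|Y\cap D_i|)}\le ne^{(\theta-\alpha)B}$. Hence
$$b_i-|Y\cap D_i|\le\frac{\ln n}{\theta}+\Big(1-\frac\alpha\theta\Big)B\le\frac{\ln n}\alpha+\alpha B.\qquad∎$$

### 2.2 Proof of Theorem 1

Decreasing $\varepsilon$ by a factor of at most 2, we may assume that $1/\varepsilon$ is an integer. The case $\mathrm{OPT}=0$ is checked directly, so assume $\mathrm{OPT}\ge1$.

Let $X_0$ be a committee nearest to $S_1$, obtained by only adding or only deleting candidates. Put
$$D_i=X_0\triangle S_i,\qquad P_0=[m]\setminus X_0,\qquad P_1=X_0,\qquad\lambda=\lceil\log_2n\rceil .$$
Call $Z\subseteq[m]$ *$t$-balanced* if $|Z\cap P_0|=|Z\cap P_1|=t$. The committees are exactly the sets $X_0\triangle Z$ where $Z$ is $t$-balanced for some $t$. For such $Z$,
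$$|(X_0\triangle Z)\triangle S_i|=2t+|D_i|-2|Z\cap D_i|.\tag{1}$$

**Algorithm.** For each $d\in[m]$ with $\max_i|D_i|\le3d$, set
$$r=\min\Big\{\frac4\varepsilon,\ \Big\lceil\frac{32\lambda}{\varepsilon^2d}\Big\rceil\Big\},\qquad\alpha=\frac{\varepsilon r}8\le\frac12 .$$
Enumerate all $t\in\{0,\dots,d\}$, all unions $U$ of at most $r-1$ of the sets $D_i$, and all subsets $Q\subseteq U$. For each choice, put
$$b_i=\max\Big\{0,\ \Big\lceil\frac{2t+|D_i|-d}2\Big\rceil-|Q\cap D_i|\Big\}.$$
Use linear programming to look for $z\in[0,1]^{[m]\setminus U}$ with
$$z(P_a\setminus U)=t-|Q\cap P_a|\quad(a=0,1),\qquad z(D_i\setminus U)\ge b_i\quad(i\in[n]).\tag{2}$$
If such a $z$ exists, round it to $Y\subseteq[m]\setminus U$ by Lemma 5. The set $Q\cup Y$ is $t$-balanced, and we record the committee $X_0\triangle(Q\cup Y)$. Finally, return the best recorded committee.

**Running time.** There are at most $(n+1)^{4/\varepsilon}$ choices of $U$. Each satisfies
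$$|U|\le3d(r-1)<96\lambda/\varepsilon^2,$$
so there are at most $(2n)^{96/\varepsilon^2}$ choices of $Q$. There are $O(m^2)$ pairs $(d,t)$, and each iteration takes polynomial time. The total is $n^{O(1/\varepsilon^2)}m^{O(1)}$.

**Correctness.** Let $X^*$ be optimal, $d=\mathrm{OPT}$, and $Z^*=X_0\triangle X^*$. Since $|X_0\triangle S_1|\le|X^*\triangle S_1|\le d$, the triangle inequality gives $|Z^*|\le2d$ and $|D_i|\le3d$. So this value of $d$ is considered, and $Z^*$ is $t$-balanced for some $t\le d$.

Start with $U=\emptyset$. While some $i$ has $|(Z^*\cap D_i)\setminus U|>2d/r$, add $D_i$ to $U$. Each step covers more than $2d/r$ new elements of $Z^*$, so there are at most $r-1$ steps.

Consider the iteration with these $d,t,U$ and with $Q=Z^*\cap U$. Applying (1) to $Z^*$ gives
$$b_i\le|(Z^*\cap D_i)\setminus U|\le 2d/r .$$
Thus the indicator vector of $Z^*\setminus U$ satisfies (2), and Lemma 5 applies with $B=2d/r$.

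We claim that $|Y\cap D_i|\ge b_i-\varepsilon d/2$ for every $i$. If $r=4/\varepsilon$, this holds because $b_i\le\varepsilon d/2$. Otherwise $r\ge32\lambda/(\varepsilon^2d)$, and the loss in Lemma 5 is at most
$$\frac{8\lambda}{\varepsilon r}+\frac{\varepsilon r}8\cdot\frac{2d}r\le\frac{\varepsilon d}4+\frac{\varepsilon d}4 .$$
This proves the claim. It follows that $2|(Q\cup Y)\cap D_i|\ge2t+|D_i|-(1+\varepsilon)d$. By (1), the recorded committee has cost at most $(1+\varepsilon)d$. ∎

## 3. Two tools for the lower bounds

From now on, binary strings have entries $\pm1$. Let $q\ge4$ be a power of 4, and let $G=\mathbb F_2^{\log_2q}$. For $f\in\mathbb R^G$ define
$$\hat f(a)=q^{-1/2}\sum_{c\in G}(-1)^{a\cdot c}f(c).$$
This transform preserves inner products and is its own inverse.

We regard a vector $e\in\mathbb R^{[\ell]\times G}$ as a list of $\ell$ *columns* $e_u\in\mathbb R^G$.

### 3.1 A small family of sign vectors that detects the $\ell_1$ norm

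We use quadratic bent functions [15] and the fourth moment method.

**Lemma 6.** One can construct, in time $2^{O(\log^2q)}$, a family $\mathcal B\subseteq\{\pm1\}^G$ such that:

1. $\hat g\in\{\pm1\}^G$ for all $g\in\mathcal B$;
2. $\mathbb E_{g\in\mathcal B}|\langle g,e\rangle|\ge\|e\|_2/3$ for all $e\in\mathbb R^G$.

*Proof.* For a function $p:G\to\mathbb F_2$ of degree at most 2, the form
$$B_p(c,c')=p(c+c')+p(c)+p(c')+p(0)$$
is bilinear and alternating. Let $\mathcal B$ consist of the functions $g=(-1)^p$ for which $B_p$ is nondegenerate.

For such $p$ and $c'\ne0$, the function $c\mapsto p(c)+p(c+c')$ is affine and nonconstant. Therefore
$$\hat g(a)^2=q^{-1}\sum_{c'}(-1)^{a\cdot c'}\sum_c(-1)^{p(c)+p(c+c')}=1,$$
which proves part 1.

Now let $p$ be uniform among all functions of degree at most 2. Then $B_p$ is a uniform alternating form, and a given nonzero vector lies in its radical with probability $2/q$. The radical has even dimension, so a nontrivial radical contains at least three nonzero vectors. By Markov's inequality, $B_p$ is nondegenerate with probability at least $1/3$.

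The values of $p$ are 4-wise independent. To see this, take distinct points $c_1,\dots,c_4$. Any three distinct points over $\mathbb F_2$ are affinely independent, so some affine function equals 1 at $c_1$ and 0 at $c_2,c_3$. Another equals 1 at $c_1$ and 0 at $c_4$. Their product equals 1 only at $c_1$ among the four points. By symmetry, evaluation at the four points is a surjective linear map, as required.

Put $X=\langle(-1)^p,e\rangle$. By 4-wise independence, $\mathbb EX^4\le3\|e\|_2^4$. Conditioning on nondegeneracy gives $\mathbb E_{\mathcal B}X^4\le9\|e\|_2^4$.

The family $\mathcal B$ is closed under multiplication by the characters $c\mapsto(-1)^{a\cdot c}$. Hence $\mathbb E_{\mathcal B}\,g(c)g(c')=0$ for $c\ne c'$, and so $\mathbb E_{\mathcal B}X^2=\|e\|_2^2$. For $e\ne0$, Hölder's inequality gives
$$\mathbb E_{\mathcal B}|X|\ge\frac{(\mathbb E_{\mathcal B}X^2)^{3/2}}{(\mathbb E_{\mathcal B}X^4)^{1/2}}\ge\frac{\|e\|_2}3.\qquad∎$$

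Let $\mathcal N\subseteq\{\pm1\}^{[\ell]\times G}$ consist of the vectors $\sigma$ for which there is a single $g\in\mathcal B$ with $\sigma_u\in\{g,-g\}$ for every $u$. Then $|\mathcal N|\le2^\ell|\mathcal B|$, and every $e\in\mathbb R^{[\ell]\times G}$ satisfies
$$\max_{\sigma\in\mathcal N}\langle\sigma,e\rangle=\max_{g\in\mathcal B}\sum_u|\langle g,e_u\rangle|\ \ge\ \frac13\sum_u\|e_u\|_2\ \ge\ \frac{\|e\|_1}{3\sqrt q}.\tag{3}$$

### 3.2 From linear inequalities to Closest String

**Lemma 7.** Fix a power of two $K$ and $\gamma\in(0,1)$, and put $\eta=\gamma/(192K^4)$. Consider a system of $R$ inequalities $\langle a,x\rangle\le b$ in $M$ variables, with
$$a\in\mathbb Z^M,\quad\|a\|_\infty\le K,\quad b\in\mathbb Z,\quad|b|\le KM.$$
Suppose that $q\ell$ of the variables, indexed by $[\ell]\times G$, are *marked*, and that $M\le2q\ell$. Put $d=4K^2M$.

In time polynomial in $R$, $M$ and $|\mathcal N|$, one can construct a Closest String instance with strings of length $3d$ and the following properties.

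**(a)** Suppose the system has a solution in $[-1,1]^M$ whose entries are multiples of $1/K$ and whose marked entries are $\pm1$. Then $\mathrm{OPT}\le d$.

**(b)** Suppose $\mathrm{OPT}\le(1+\eta/\sqrt q)d$. Then some $x\in[-1,1]^M$ satisfies every inequality up to additive error $\gamma\sqrt q\,\ell$, and all but at most $\gamma q\ell$ of its marked entries are $\pm1$.

*Proof.* Put $J=4K^2$, so that $d=JM$. Each variable $p$ receives a *block* of $J$ positions, arranged as a $2K\times2K$ array. There is also an *offset block* of $2d$ positions. We use three kinds of patterns.

- For an integer $a$ with $|a|\le K$, fix a sign vector of length $2K$ with sum $2a$. Let $A(a,j)$ be the array in which every row is the $j$-th cyclic shift of this vector.
- For an integer $b$ with $|b|\le KM$, fix a sign vector of length $2d$ with sum $-(d+4Kb)$. It exists because this sum is even and lies in $[-2d,0]$. Let $E(b,j)$ be its $j$-th cyclic shift.
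- Let $\Pi$ be the set of the $J-1$ nonconstant rows of the Sylvester–Hadamard matrix of order $J$. These sign vectors span the orthogonal complement of the all-ones vector.

For each $j\in[2d]$, create the following *tests* $\tau\in\{\pm1\}^{3d}$.

1. For each inequality $(a,b)$, put $A(a_p,j)$ on the block of each variable $p$, and put $E(b,j)$ on the offset block.
2. For each $\pi\in\Pi$ and $\sigma\in\mathcal N$, put $\sigma_p\pi$ on the block of each marked variable $p$. Put $A(0,j)$ on the other variable blocks and $E(0,j)$ on the offset block.

The input strings are the vectors $-\tau$. The Hamming distance between a string $\xi$ and $-\tau$ is $(3d+\langle\tau,\xi\rangle)/2$. So $\xi$ has cost at most $d+\Delta$ if and only if
$$\langle\tau,\xi\rangle+d\le2\Delta\quad\text{for every test }\tau.\tag{4}$$

*Proof of (a).* Given the solution $x$, fill block $p$ of $\xi$ with $K(1+x_p)$ rows of $+1$'s and $K(1-x_p)$ rows of $-1$'s. Fill the offset block with $+1$'s. Then $\langle A(a,j),\xi_p\rangle=4Kax_p$ for all $a$ and $j$.

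A test of type 1 has $\langle\tau,\xi\rangle+d=4K(\langle a,x\rangle-b)\le0$. A test of type 2 has $\langle\tau,\xi\rangle+d=0$, because the marked blocks are constant. Thus (4) holds with $\Delta=0$.

*Proof of (b).* Let $\xi$ satisfy (4) with $\Delta=\eta d/\sqrt q\le2\eta J\sqrt q\,\ell$. Let $x_p$ be the mean of $\xi$ on block $p$, and let $\omega\le1$ be its mean on the offset block. Since $2K$ divides $2d$, averaging over $j\in[2d]$ gives
$$\mathbb E_j\langle A(a,j),\xi_p\rangle=4Kax_p,\qquad\mathbb E_j\langle E(b,j),\xi_{\rm offset}\rangle=-(d+4Kb)\,\omega\ge-(d+4Kb).$$
For type 1, averaging (4) over $j$ therefore gives $4K(\langle a,x\rangle-b)\le2\Delta$. Each inequality thus holds up to error $\Delta\le\gamma\sqrt q\,\ell$.

For $\pi\in\Pi$, define $e^\pi\in\mathbb Z^{[\ell]\times G}$ by $e^\pi_p=\langle\pi,\xi_p\rangle$. For type 2, averaging (4) over $j$ gives $\langle\sigma,e^\pi\rangle\le2\Delta$ for all $\sigma\in\mathcal N$. By (3), $\|e^\pi\|_1\le6\Delta\sqrt q$.

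If a marked entry $x_p$ is not $\pm1$, then $\xi_p$ is nonconstant, so $|e^\pi_p|\ge1$ for some $\pi$. The number of such entries is therefore at most $6J\Delta\sqrt q\le12\eta J^2q\ell=\gamma q\ell$. ∎

## 4. The reduction from Clique: proof of Theorem 2

**Idea.** We encode $h$ vertices in one string $y$ of length $q\ell$, where $q=\Theta(h)$ and $\ell$ is roughly $16\log_2 N$. For each $i$, the positions split into $q$ *slices* of size $\ell$, and every one of these slices determines the $i$-th vertex.

Testing two slices directly would give a gap of order $\ell$, which is only a $1/q$ fraction of the length. We therefore also store the Fourier transform of each column of $y$. Each slice meets each column once. So a linear form with bounded coefficients in the Fourier variables can read a slice magnified by $\sqrt q$.

Inequality (3) makes the two representations agree up to a small average error. This is enough, because we need only one good slice for each $i$.

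### 4.1 The code

Let $q$ be the power of 4 with $16h\le q<64h$. Put
$$L=|\mathcal B|+hq+\lceil16q^{1-h}\log_2N\rceil,\qquad\ell=Lq^{h-1},\qquad\Omega=G^h\times[L].$$
Then $|\Omega|=q\ell$ and $L>|\mathcal B|+hq$. Moreover, for a computable function $F_0$,
$$16\log_2N\le\ell\le16\log_2N+F_0(h).\tag{5}$$

Write points of $\Omega$ as $(t,s)$, and call $s$ the *layer*. We use two kinds of subsets of $\Omega$.

- A *column* is a set $\{(t+(c,\dots,c),s):c\in G\}$. There are $\ell$ columns, and they partition $\Omega$. We identify $\Omega$ with $[\ell]\times G$ by letting $(u,c)$ be the unique point of column $u$ with $t_1=c$.
- For $i\in[h]$ and $c\in G$, the *slice* $\Omega_{i,c}$ is $\{(t,s):t_i=c\}$. For fixed $i$, the $q$ slices partition $\Omega$. Every slice meets every column in exactly one point.

Deleting the coordinate $t_i$ identifies $\Omega_{i,c}$ with the $\ell$-element set $I_i=G^{[h]\setminus\{i\}}\times[L]$. For $y\in\mathbb R^\Omega$, write $y^{i,c}\in\mathbb R^{I_i}$ for its restriction to $\Omega_{i,c}$.

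Regard $\{\pm1\}^{I_i}$ as a group under pointwise multiplication. For each $j\ne i$, the functions that do not depend on $t_j$ form a subgroup of size $2^{\ell/q}$. Let $W_i$ be the product of these $h-1$ subgroups. Then
$$|W_i|\le2^{h\ell/q}\le2^{\ell/16}.$$

The group $W_i$ will absorb the contributions of all vertices other than the $i$-th. This is a form of interference alignment, as used by Sun and Jafar for private information retrieval and locally decodable codes [17]. Decoding many bits at once from few positions is also the theme of amortized locally decodable codes [4].

**Lemma 8.** For each $i$, one can compute in time $2^{O(\ell)}$ strings $f_{i,v}\in\{\pm1\}^{I_i}$, for $v\in V(H)$, and a map $\mathrm{dec}_i:\{\pm1\}^{I_i}\to V(H)$ with the following property. If $\chi\in f_{i,v}W_i$ and $\mathrm{dec}_i(\varphi)\ne v$, then $\langle\varphi,\chi\rangle\le3\ell/4$.

*Proof.* By Hoeffding's inequality, a Hamming ball of radius $\ell/4$ has at most $2^\ell e^{-\ell/8}<2^{7\ell/8}$ points. By (5), $N|W_i|\le2^{\ell/8}$. So we can choose the strings $f_{i,v}$ greedily, each at distance more than $\ell/4$ from all previously chosen cosets.

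Multiplication by an element of $W_i$ is an isometry that preserves each coset. Hence the cosets $f_{i,v}W_i$ are at pairwise distance more than $\ell/4$.

Let $\mathrm{dec}_i(\varphi)$ be a vertex whose coset is nearest to $\varphi$. Suppose this vertex is not $v$, and let $\chi\in f_{i,v}W_i$. The triangle inequality gives $\ell/4\le2\,\mathrm{dist}(\varphi,\chi)$. Therefore $\langle\varphi,\chi\rangle=\ell-2\,\mathrm{dist}(\varphi,\chi)\le3\ell/4$. ∎

Given vertices $v_1,\dots,v_h$ and *masks* $\mu_1,\dots,\mu_L\in\{\pm1\}^G$, define $y\in\{\pm1\}^\Omega$ by
$$y(t,s)=\mu_s(t_1)\prod_{j=1}^hf_{j,v_j}(t_{-j},s),\tag{6}$$
where $t_{-j}$ is $t$ with its $j$-th coordinate deleted. For every choice of masks,
$$y^{i,c}\in f_{i,v_i}W_i\qquad\text{for all }i\in[h],\ c\in G.\tag{7}$$
Indeed, the factor with index $j\ne i$ does not depend on $t_j$. The mask does not depend on $t_j$ for any $j\notin\{1,i\}$, and such a $j$ exists because $h\ge3$.

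### 4.2 The inequalities

Fix the constants
$$\beta=1/128,\qquad T=256,\qquad K=T^2.$$
The variables are $y,w\in\mathbb R^\Omega$, so $M=2q\ell$. The entries of $y$ are the marked variables. Define $z\in\mathbb R^\Omega$, a linear function of $w$, column by column:
$$z_u=T\,\widehat{w_u}.$$
The system has two families of inequalities.

**Consistency.** For every $\sigma\in\mathcal N$,
$$\langle\sigma,y-z\rangle\le2\beta\sqrt q\,\ell.\tag{A}$$

**Non-edges.** Take any $i<j$, any $c,c'\in G$, and any $\varphi\in\{\pm1\}^{I_i}$ and $\psi\in\{\pm1\}^{I_j}$ such that $\mathrm{dec}_i(\varphi)$ and $\mathrm{dec}_j(\psi)$ are equal or nonadjacent. Include
$$\sqrt q\,\big(\langle\varphi,z^{i,c}\rangle+\langle\psi,z^{j,c'}\rangle\big)\le\big(\tfrac74+4\beta\big)\sqrt q\,\ell.\tag{B}$$

We check the hypotheses of Lemma 7.

- In (A), the coefficients of $y$ are $\pm1$. Since $\langle\sigma_u,z_u\rangle=T\langle\widehat{\sigma_u},w_u\rangle$, part 1 of Lemma 6 shows that the coefficients of $w$ are $\pm T$.
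- In (B), we have $\sqrt q\,z(u,c)=T\sum_a(-1)^{a\cdot c}w(u,a)$, and each slice contains one point of each column. So all coefficients lie in $\{0,\pm2T\}$.
- The right-hand sides lie in $[0,KM]$. They are integers because $\sqrt q$ is an integer and $128\mid q^2\mid\ell$.

Apply Lemma 7 with $\gamma=\beta$, and output the resulting instance and the number $d$. There are at most $2^\ell|\mathcal B|+h^2q^24^\ell$ inequalities. By (5), the whole construction takes time $F(h)N^{O(1)}$.

The number $\eta$ from Lemma 7 is an absolute constant. Set $c_0=\eta/8$, so that $c_0/\sqrt h\le\eta/\sqrt q$.

### 4.3 Completeness

Let $v_1,\dots,v_h$ form a clique. Define $y$ by (6), with independent uniformly random masks. Each column $y_u$ is then uniform on $\{\pm1\}^G$, and different layers are independent.

Let $\rho(x)$ be the result of clipping $x$ to $[-T,T]$ and then rounding toward zero to a multiple of $1/T$. Put
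$$w(u,a)=\rho\big(\widehat{y_u}(a)\big)/T.$$
These values lie in $[-1,1]$ and are multiples of $1/K$.

Let $e=z-y$. Then $\widehat{e_u}(a)=\kappa(\widehat{y_u}(a))$, where $\kappa(x)=\rho(x)-x$ is an odd function.

**Step 1: the error is small in every fixed direction.** For $|x|\le T$ we have $|\kappa(x)|\le1/T$. For $|x|>T$ we have $|\kappa(x)|\le|x|\le x^2/T$. Thus $\kappa(x)^2\le(1+x^4)/T^2$ for all $x$.

The variable $\widehat{y_u}(a)$ is a normalized sum of independent signs, so its fourth moment is at most 3. Therefore
$$\mathbb E\,\widehat{e_u}(a)^2\le4/T^2=\beta^2.$$

For $a\ne a'$, choose $c\in G$ with $(a+a')\cdot c=1$. Translating the argument of $y_u$ by $c$ preserves its distribution and multiplies exactly one of $\widehat{y_u}(a)$ and $\widehat{y_u}(a')$ by $-1$. Since $\kappa$ is odd, $\mathbb E\,\widehat{e_u}(a)\widehat{e_u}(a')=0$.

Hence, for every fixed unit vector $g\in\mathbb R^G$,
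$$\mathbb E\langle g,e_u\rangle^2=\mathbb E\langle\hat g,\widehat{e_u}\rangle^2\le\beta^2.\tag{8}$$

**Step 2: fixing the masks.** Fix unit vectors $g_1,\dots,g_\ell\in\mathbb R^G$, and let
$$Y=\frac1\ell\sum_u|\langle g_u,e_u\rangle|.$$
Grouping the columns by layer expresses $Y$ as the mean of $L$ independent random variables, each an average over one layer. By (8) and Jensen's inequality, each of them has second moment at most $\beta^2$. So $\mathbb EY\le\beta$ and $\operatorname{Var}Y\le\beta^2/L$. Chebyshev's inequality gives $\Pr[Y>2\beta]\le1/L$.

We apply this bound to the following $|\mathcal B|+hq<L$ choices of unit vectors:

- for each $g\in\mathcal B$, take $g_u=g/\sqrt q$ for all $u$;
- for each slice, let $g_u$ be the indicator vector of the point where the slice meets column $u$.

By the union bound, there is a choice of masks for which
$$\sum_u|\langle g,e_u\rangle|\le2\beta\sqrt q\,\ell\quad\text{for all }g\in\mathcal B,\qquad\|e^{i,c}\|_1\le2\beta\ell\quad\text{for all }i,c.\tag{9}$$
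Fix such masks. They are part of the witness only, so the reduction itself is deterministic.

**Step 3: checking the inequalities.** The first bound in (9) gives (A).

Consider an inequality (B). Since $v_iv_j$ is an edge, either $\mathrm{dec}_i(\varphi)\ne v_i$ or $\mathrm{dec}_j(\psi)\ne v_j$. By (7) and Lemma 8,
$$\langle\varphi,y^{i,c}\rangle+\langle\psi,y^{j,c'}\rangle\le\tfrac34\ell+\ell.$$
By the second bound in (9), replacing $y$ by $z$ increases the left side by at most $4\beta\ell$. This gives (B).

Lemma 7(a) now yields $\mathrm{OPT}\le d$.

### 4.4 Soundness

Suppose $\mathrm{OPT}\le(1+c_0/\sqrt h)d$. Lemma 7(b) provides $y,w\in[-1,1]^\Omega$ that satisfy (A) and (B) up to error $\beta\sqrt q\,\ell$. Moreover, all but at most $\beta q\ell$ entries of $y$ are $\pm1$.

Round each entry of $y$ to a nearest sign to obtain $\bar y\in\{\pm1\}^\Omega$. Then $\|\bar y-y\|_1\le\beta q\ell$. By (A) and (3),
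$$\|y-z\|_1\le3\sqrt q\cdot3\beta\sqrt q\,\ell=9\beta q\ell.$$
Thus $\|\bar y-z\|_1\le10\beta q\ell$.

For each $i$, the $q$ slices $\Omega_{i,c}$ partition $\Omega$. So there is $c_i\in G$ with $\|\bar y^{i,c_i}-z^{i,c_i}\|_1\le10\beta\ell$. Put $\varphi_i=\bar y^{i,c_i}$ and $v_i=\mathrm{dec}_i(\varphi_i)$. Then
$$\langle\varphi_i,z^{i,c_i}\rangle\ge(1-10\beta)\ell.$$

Suppose that $v_i$ and $v_j$ are equal or nonadjacent for some $i<j$. Then the system contains (B) for $(i,j,c_i,c_j,\varphi_i,\varphi_j)$, and we obtain
$$2-20\beta\le\tfrac74+5\beta.$$
This says $\beta\ge1/100$, a contradiction. So $v_1,\dots,v_h$ form a clique, and Theorem 2 is proved. ∎

## 5. The bound under SH: proof of Theorem 4

We amplify violated equations by taking signed sums of them, in the spirit of the discrepancy lower bound of Charikar, Newman and Nikolov [6].

We use the quasilinear PCP theorem of Dinur [9], which builds on Ben-Sasson and Sudan [3]. Combined with the linear-size reduction to bounded occurrence of Papadimitriou and Yannakakis [14], it gives the following statement.

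> There are constants $\zeta>0$ and $K$, and a polynomial-time map from 3-CNF formulas with $s$ clauses to 3-CNF formulas with $C\le s\cdot\mathrm{polylog}(s)$ clauses in which each variable occurs at most $K$ times. Satisfiable formulas map to satisfiable formulas. Unsatisfiable formulas map to formulas in which every assignment falsifies at least $\zeta C$ clauses.

By repeating literals and enlarging $K$, we may assume that every clause has exactly three literals and that $K$ is a power of two.

Suppose that a scheme as in Theorem 4 exists. We may assume $A\ge2$ and $\delta<1$. Take a formula produced by the map above. We may assume that $C$ is large, since otherwise exhaustive search applies. Let $q$ be the largest power of 4 not exceeding $C^{1/A}$, and let $\ell=\lceil5C/q\rceil$. Then $5C\le q\ell\le6C$.

**The system.** Encode true as $+1$ and false as $-1$. For a clause with literals $\lambda_1,\lambda_2,\lambda_3$, introduce two new variables $x',x''$, and define the clause's *residual* to be
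$$\lambda_1+\lambda_2+\lambda_3+x'+x''-1.$$
If the clause is satisfied, some choice of signs $x',x''$ makes the residual zero. If it is falsified, the residual is at most $-2$ for all such choices.

There are at most $5C$ variables. Add unused variables to reach $M=q\ell$, and mark all variables. Let $e(x)\in\mathbb R^{[\ell]\times G}$ be the vector of residuals, padded with zeros. Consider the system
$$\langle\sigma,e(x)\rangle\le0\qquad(\sigma\in\mathcal N).$$
Its coefficients are integers of absolute value at most $K$. Its constant terms are integers of absolute value at most $C$. Apply Lemma 7 with a rational constant $\gamma<\zeta/(6(K+3))$.

**The gap.** If the formula is satisfiable, then $e(x)=0$ for some sign vector $x$, so $\mathrm{OPT}\le d$.

Conversely, suppose $\mathrm{OPT}\le(1+\eta/\sqrt q)d$. By Lemma 7(b) and (3), some $x\in[-1,1]^M$ has $\|e(x)\|_1\le3\gamma q\ell$ and at most $\gamma q\ell$ entries other than $\pm1$. Rounding one such entry to a nearest sign changes $\|e(x)\|_1$ by at most $K$. We obtain a sign vector $\bar x$ with
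$$\|e(\bar x)\|_1\le(K+3)\gamma q\ell<\zeta C.$$
This assignment falsifies fewer than $\zeta C$ clauses, so the original formula is satisfiable.

**Running time.** The assumed scheme, run with $\varepsilon=\eta/\sqrt q$, therefore decides satisfiability. The size of the instance and the time to construct it are $2^{O(C/q+\log^2C)}$. Since $q=\Theta(C^{1/A})$ and $A\ge2$, the logarithm of the total time after the PCP step is
$$O\Big(q^{A/2}+q^{1-\delta/2}\big(C/q+\log^2C\big)\Big)=O\big(C^{1-\delta/(2A)}\big).$$
As $C\le s\cdot\mathrm{polylog}(s)$, this contradicts SH. ∎
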